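# Bismut Ricci flat metrics on aligned homogeneous spaces: a short proof by parallel Killing fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret and Will proved that an aligned homogeneous space $(G_1\times G_2)/K$ carries an invariant Bismut Ricci flat generalized metric, and that it is unique in a diagonal family. We prove both statements without computing any curvature component of these spaces. Existence holds because the Killing fields of $G_1$ are parallel for one Bismut connection and those of $G_2$ for the other. Uniqueness holds because a Bochner argument forces every invariant solution to have this property. The proof needs no hypothesis on the isotropy representation and gives uniqueness in a larger class.

## 1. Introduction

A pair $(g,H)$, consisting of a Riemannian metric and a closed 3-form, is *Bismut Ricci flat* (BRF) if
$$\operatorname{Ric}_g=\tfrac14H^2\qquad\text{and}\qquad d^*H=0 .$$
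Here $H^2(A,B)=\sum_{j,k}H(A,e_j,e_k)H(B,e_j,e_k)$ for an orthonormal basis $(e_j)$. The condition is preserved by $(g,H)\mapsto(ag,\pm aH)$ for $a>0$.

### The setting

Let $G$ be a compact connected Lie group whose Lie algebra $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ is the sum of two simple ideals. Write $X=X_1+X_2$ accordingly. Let $\mathrm{Kil}_i$ be the Killing form of $\mathfrak g_i$, extended by zero to $\mathfrak g$. Let $K\subset G$ be a closed subgroup of positive dimension, and let $M=G/K$, with base point $o$.

Following [LW], assume that $M$ is *aligned*: there are $c_1,c_2>0$ such that $\mathrm{Kil}_i=\frac1{c_i}(\mathrm{Kil}_1+\mathrm{Kil}_2)$ on $\mathfrak k$. Then $\frac1{c_1}+\frac1{c_2}=1$. Put
$$b_1=-\mathrm{Kil}_1,\qquad b_2=-\tfrac1{c_1-1}\mathrm{Kil}_2,\qquad Q=b_2-b_1 .$$
Alignment says that $b_1$ and $b_2$ restrict to the same inner product $\langle\cdot,\cdot\rangle$ on $\mathfrak k$. In particular, $\mathfrak k\cap\mathfrak g_i=0$.

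Fix $z>0$ and put $g_b=zb_1+b_2$. The $g_b$-orthogonal complement of $\mathfrak k$ is
$$\mathfrak p=\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3\cong T_oM .$$
For $i=1,2$, the space $\mathfrak p_i$ is the orthogonal complement in $\mathfrak g_i$ of the projection of $\mathfrak k$, and $\mathfrak p_3=\{Z_1-zZ_2: Z\in\mathfrak k\}$.

Let $(x_1,x_2,x_3)_{g_b}$ denote the invariant metric for which the three summands are orthogonal and which equals $x_jg_b$ on $\mathfrak p_j$. Define an invariant metric and an invariant 3-form by
$$g_0=\left(\tfrac1z,\,1,\,\tfrac{z+1}z\right)_{g_b},$$
$$H_0(X,Y,W)=Q([X,Y],W)+Q([X,Y]_{\mathfrak k},W)-Q([X,W]_{\mathfrak k},Y)+Q([Y,W]_{\mathfrak k},X),\tag{1}$$
where $X,Y,W\in\mathfrak p$ and the subscript denotes projection to $\mathfrak k$ along $\mathfrak p$.

**Theorem.**

(i) *The pair $(g_0,H_0)$ does not depend on $z$. The form $H_0$ is closed and nonzero, and $(g_0,H_0)$ is BRF.*

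(ii) *If $(g,H)$ is any $G$-invariant BRF pair on $M$ with $g(\mathfrak p_1,\mathfrak p_2)=0$, then $(g,H)=(ag_0,\pm aH_0)$ for some $a>0$.*

### Previous work

Podestà and Raffero constructed non-flat homogeneous BRF pairs on $(\mathrm{SU}(2)\times \mathrm{SU}(2))/S^1_{p,q}$ [PR1], and on $(L\times L)/\Delta K$ for inner symmetric pairs $(L,K)$ [PR2].

The main theorem of Lauret and Will is [LW, Theorems 1.1 and 5.1]. Its final and strongest form is Theorem A.2, with Remark A.3, in their corrigendum. (The corrigendum withdraws the non-homothetic curves of their Theorem 1.2.) It is the Theorem above with two restrictions.

- It requires [LW, Assumption 2.2]: no irreducible $K$-summand of $\mathfrak p_1$ or $\mathfrak p_2$ occurs in the adjoint representation $\mathfrak k$.
- Uniqueness is proved only for $g=(x_1,x_2,x_3)_{g_b}$ and $H$ a multiple of (1).

Their proof computes the Ricci tensor and $H^2$ for every diagonal metric in terms of Casimir operators. It takes the harmonicity of $H_0$ from [LW2] and then solves the resulting nonlinear system. This is the only proof of both parts that I know. For later work on the stability of invariant BRF pairs, see [Gut] and [FLS].

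The existence statement also has a history in physics, for which I follow the account in [PZT, §2]. Formula (7) below shows that $(g_0,H_0)$ is the target geometry of the sigma model of Guadagnini, Martellini and Mintchev. They checked its one-loop finiteness [GMM], which is the physical form of the BRF equation. Its chiral currents [Gua] correspond to the parallel fields used here. For $(\mathrm{SU}(2)\times\mathrm{SU}(2))/\mathrm U(1)$, Pando Zayas and Tseytlin computed the curvature with torsion in coordinates and noted that its trace vanishes by orthogonality [PZT, (4.3) and footnote 3]. Lemma 1 below explains that observation in general.

### What is new

The main contribution is the proof. It replaces the Ricci computation, the $H^2$ computation, the harmonicity theorem and the nonlinear system by two short general lemmas and one application of Cartan's formula. It uses no result of [LW] or [LW2]. Its only analytic input is the solvability of Poisson's equation on a compact manifold.

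The proof also removes both restrictions above. In (ii), $H$ is an arbitrary invariant closed 3-form, and $g$ is subject to a single orthogonality condition.

The curvature symmetry (4) is classical; see [Bi] and [GS]. Lemma 2 adapts Bochner's theorem on Killing fields [Bo]. It is modelled on the principle that a conserved current of a unitary conformal field theory splits into two chiral currents; see [Af]. Both are proved below.

## 2. Two lemmas on Bismut connections

In this section $(M,g)$ is any connected Riemannian manifold, $\nabla$ is its Levi-Civita connection, and $H$ is a closed 3-form. Define skew-symmetric endomorphisms $H_A$ by $g(H_AB,C)=H(A,B,C)$. The two Bismut connections are
$$\nabla^\pm_A=\nabla_A\pm\tfrac12H_A .$$

Let $P^\pm$ be the space of $\nabla^\pm$-parallel vector fields. Both connections are metric, so two fields in the same space $P^\pm$ have constant inner product. In particular, $\dim P^\pm\le\dim M$.

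For a Killing field $X$ we have $2g(\nabla^\pm_AX,B)=(dX^\flat\mp\iota_XH)(A,B)$. Hence
$$X\in P^\pm\iff dX^\flat=\pm\,\iota_XH .\tag{2}$$

Write $R^\pm(A,B,C,D)=g\big([\nabla^\pm_A,\nabla^\pm_B]C-\nabla^\pm_{[A,B]}C,\,D\big)$, and define $R$ in the same way from $\nabla$. Substituting the definition of $\nabla^\pm$ gives
$$\begin{aligned}R^\pm(A,B,C,D)={}&R(A,B,C,D)+\tfrac14\big(g(H_AC,H_BD)-g(H_BC,H_AD)\big)\\&\pm\tfrac12\big((\nabla_AH)(B,C,D)-(\nabla_BH)(A,C,D)\big).\end{aligned}\tag{3}$$
The first line on the right is unchanged when the pairs $(A,B)$ and $(C,D)$ are exchanged. Therefore
$$R^+(A,B,C,D)-R^-(C,D,A,B)=\tfrac12\,dH(A,B,C,D)=0 .\tag{4}$$
The trace $\operatorname{Ric}^+(B,C)=\sum_jR^+(e_j,B,C,e_j)$ of (3) is
$$\operatorname{Ric}^+=\operatorname{Ric}_g-\tfrac14H^2-\tfrac12d^*H .$$
Separating the symmetric and skew parts shows that $(g,H)$ is BRF if and only if $\operatorname{Ric}^+=0$.

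**Lemma 1.** *Suppose that $T_pM$ has an orthonormal basis in which each vector is the value of a field in $P^+$ or of a field in $P^-$. Then $\operatorname{Ric}^+=0$ at $p$.*

*Proof.* The curvature of a connection annihilates its parallel fields. Let $e$ be a basis vector. If $e$ comes from $P^+$, then
$$R^+(e,B,C,e)=-R^+(e,B,e,C)=0 .$$
If $e$ comes from $P^-$, then by (4),
$$R^+(e,B,C,e)=R^-(C,e,e,B)=0 .$$
So every term of the trace vanishes. ∎

**Lemma 2.** *Let $M$ be compact and let $(g,H)$ be BRF. If $X$ is a Killing field and $\iota_XH$ is exact, then $X\in P^++P^-$.*

*Proof.* Write $\iota_XH=d\xi$. After adding $df$ to $\xi$, where $f$ solves $\operatorname{div}\operatorname{grad} f=-\operatorname{div}\xi^\sharp$, we may assume that $\operatorname{div}\xi^\sharp=0$. Put
$$U=\tfrac12(X+\xi^\sharp),\qquad V=\tfrac12(X-\xi^\sharp),\qquad S(A)=\nabla^+_AU .$$
Since $H$ is skew, $\operatorname{tr}\nabla^+Y=\operatorname{div}Y$ for every vector field $Y$. In particular, $\operatorname{tr}S=0$. Moreover,
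$$g(\nabla^+_AU,B)+g(\nabla^-_BV,A)=\tfrac12\big(\mathcal L_Xg+d\xi-\iota_XH\big)(A,B)=0 .$$
In terms of the transpose $S^t$, this says
$$\nabla^-V=-S^t.\tag{5}$$

The definition of curvature and the identity $\nabla^+_VA+[A,V]=\nabla^-_AV$ give
$$R^+(A,V)U=\nabla^+_A(SV)-(\nabla^+_VS)A-S(\nabla^-_AV).$$
Take the trace in $A$, using $\operatorname{tr}S=0$ and (5):
$$0=\operatorname{Ric}^+(V,U)=\operatorname{div}(SV)+|S|^2 .$$
Integration over $M$ gives $S=0$. Thus $U\in P^+$, and $V\in P^-$ by (5). Finally, $X=U+V$. ∎

## 3. Existence

Return to the aligned space, with projection $\pi:G\to M$. For $X\in\mathfrak g$, let $\hat X$ be the vector field it generates on $M$. The map $X\mapsto\hat X$ is injective, because its kernel is an ideal contained in $\mathfrak k$.

For $Z\in\mathfrak k$ we have $Z_1-zZ_2\equiv(1+z)Z_1\equiv-(1+z)Z_2$ modulo $\mathfrak k$. Hence
$$T_i:=\{\hat X_o:X\in\mathfrak g_i\}=\mathfrak p_i\oplus\mathfrak p_3\qquad(i=1,2).\tag{6}$$

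### Step 1. The pullback to $G$

Define $\operatorname{Ad}(K)$-equivariant maps $\alpha_i:\mathfrak g\to\mathfrak k$ by $\langle\alpha_iX,Z\rangle=b_i(X,Z)$ for all $Z\in\mathfrak k$. Both are the identity on $\mathfrak k$. The map $\alpha_1$ vanishes on $\mathfrak p_1\oplus\mathfrak g_2$, and $\alpha_2$ vanishes on $\mathfrak g_1\oplus\mathfrak p_2$.

Put $\sigma(X,Y)=\langle\alpha_1X,\alpha_2Y\rangle$ and $\sigma^t(X,Y)=\sigma(Y,X)$. Let $\Omega=Q([\cdot,\cdot],\cdot)$, which is a closed bi-invariant 3-form on $G$. Consider the left-invariant tensors
$$\tilde g=b_1+b_2-\sigma-\sigma^t,\qquad \beta=\sigma-\sigma^t,\qquad\tilde H=\Omega-d\beta .\tag{7}$$
We claim that $\pi^*g_0=\tilde g$ and $\pi^*H_0=\tilde H$.

*The metric.* For $Z\in\mathfrak k$ we have $\sigma(\cdot,Z)=b_1(\cdot,Z)$ and $\sigma(Z,\cdot)=b_2(Z,\cdot)$. Hence
$$\tilde g(Z,\cdot)=0,\qquad\beta(Z,\cdot)=Q(Z,\cdot).\tag{8}$$
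The form $\sigma$ vanishes when either argument lies in $\mathfrak p_1\oplus\mathfrak p_2$. So the three summands of $\mathfrak p$ are $\tilde g$-orthogonal, with $\tilde g=b_1=g_b/z$ on $\mathfrak p_1$ and $\tilde g=b_2=g_b$ on $\mathfrak p_2$. For $X=Z_1-zZ_2\in\mathfrak p_3$ we have $\alpha_1X=Z$ and $\alpha_2X=-zZ$, so
$$\tilde g(X,X)=(1+z^2+2z)\langle Z,Z\rangle=\tfrac{z+1}{z}\,g_b(X,X).$$
Thus $\tilde g=\pi^*g_0$.

*The 3-form.* For $X,Y,W\in\mathfrak g$,
$$\tilde H(X,Y,W)=Q([X,Y],W)+\beta([X,Y],W)-\beta([X,W],Y)+\beta([Y,W],X).$$
If $W\in\mathfrak k$, the first two terms cancel by (8), and the last two cancel by the $\operatorname{Ad}(K)$-invariance of $\beta$.

On $\mathfrak p$ we have $\alpha_2=-z\alpha_1$, so $\beta(\mathfrak p,\mathfrak p)=0$. With (8), this gives $\beta(Y,W)=Q(Y_{\mathfrak k},W)$ for $Y\in\mathfrak g$ and $W\in\mathfrak p$. So $\tilde H$ agrees with (1) on $\mathfrak p$, and $\tilde H=\pi^*H_0$.

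It follows from (7) that $H_0$ is closed and that $(g_0,H_0)$ does not depend on $z$.

### Step 2. The fields of $\mathfrak g_1$ lie in $P^-$, and those of $\mathfrak g_2$ lie in $P^+$

Let $X\in\mathfrak g_i$. The right-invariant field $X^R$ on $G$ projects to $\hat X$. Its value at $h\in G$, left-translated to the identity, is $\operatorname{Ad}(h^{-1})X\in\mathfrak g_i$. Since $\sigma(\cdot,\mathfrak g_1)=0=\sigma(\mathfrak g_2,\cdot)$, formula (7) gives
$$\tilde g(X^R,\cdot)=(-1)^i\big(Q(X^R,\cdot)+\iota_{X^R}\beta\big).$$

We differentiate the two terms. The 1-form $Q(X^R,\cdot)$ is right-invariant and $[Y^R,W^R]=-[Y,W]^R$. So its differential takes the value $Q(X,[Y,W])$ on $(Y^R,W^R)$, and therefore equals $\iota_{X^R}\Omega$. The flow of $X^R$ consists of left translations, which preserve $\beta$. So Cartan's formula gives $d\iota_{X^R}\beta=-\iota_{X^R}d\beta$.

Adding these gives $d\big(\tilde g(X^R,\cdot)\big)=(-1)^i\iota_{X^R}\tilde H$. Since $\pi^*$ is injective on forms,
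$$d\big(g_0(\hat X,\cdot)\big)=(-1)^i\,\iota_{\hat X}H_0\qquad(X\in\mathfrak g_i).\tag{9}$$
The field $\hat X$ is Killing, so (2) proves the assertion.

### Step 3. Conclusion

Choose a $g_0$-orthonormal basis of $T_oM$ adapted to $\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$. By (6), each of its vectors lies in $T_1$ or in $T_2$. Step 2 and Lemma 1 give $\operatorname{Ric}^+=0$ at $o$, and hence everywhere by homogeneity.

If $H_0$ were zero, Step 2 would make all the fields $\hat X$ parallel for $\nabla$. They would then commute, which is impossible because $\mathfrak g$ is not abelian. This proves (i). ∎

## 4. Uniqueness

Let $(g,H)$ be a $G$-invariant BRF pair on $M$. The spaces $P^\pm$ now refer to this pair.

### Step 1. Every $\hat X$ lies in $P^++P^-$

The form $H$ is closed and invariant, so $d\iota_{\hat Y}H=0$ for all $Y\in\mathfrak g$. Hence
$$\iota_{[\hat X,\hat Y]}H=\mathcal L_{\hat X}\iota_{\hat Y}H=d\,\iota_{\hat X}\iota_{\hat Y}H .$$
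Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, the form $\iota_{\hat X}H$ is exact for every $X\in\mathfrak g$, and Lemma 2 applies.

### Step 2. Each simple factor is parallel for one of the two connections

Put $\mathfrak a^\pm=\{X\in\mathfrak g:\hat X\in P^\pm\}$. These are ideals, because $G$ preserves $\nabla^\pm$.

By Step 1, $\mathfrak a^+$ is the kernel of a linear map $\mathfrak g\to(P^++P^-)/P^+$. The dimension of the target is at most
$$\dim P^-\le\dim M<\dim\mathfrak g .$$
So $\mathfrak a^+\neq0$, and in the same way $\mathfrak a^-\ne0$.

Fields in $P^+\cap P^-$ are $\nabla$-parallel, so they commute. Thus $\mathfrak a^+\cap\mathfrak a^-$ is an abelian ideal, and hence is zero.

The only nonzero ideals of $\mathfrak g$ are $\mathfrak g_1$, $\mathfrak g_2$ and $\mathfrak g$. After replacing $H$ by $-H$ if necessary, we therefore have
$$\mathfrak a^-=\mathfrak g_1,\qquad\mathfrak a^+=\mathfrak g_2 .$$

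### Step 3. This determines the pair

For $X,Y\in\mathfrak g_i$, the function $g(\hat X,\hat Y)$ is constant by Step 2. Since $g$ is $G$-invariant, these constants define an $\operatorname{Ad}(G)$-invariant inner product on $\mathfrak g_i$. By simplicity, it equals $a_ib_i$ for some $a_i>0$.

Take $0\ne Z\in\mathfrak k$. The fields generated by $Z_1$ and $Z_2$ take opposite values at $o$. Comparing their lengths gives $a_1\langle Z,Z\rangle=a_2\langle Z,Z\rangle$. So $a_1=a_2=:a$.

By (7), $\tilde g=b_i$ on $\mathfrak g_i$. Hence $g-ag_0$ vanishes on $T_1\times T_1$ and on $T_2\times T_2$. By hypothesis, it also vanishes on $\mathfrak p_1\times\mathfrak p_2$. In view of (6), $g=ag_0$.

Finally, for $X\in\mathfrak g_i$, formulas (2) and (9) give
$$\iota_{\hat X}H=(-1)^i\,d\big(g(\hat X,\cdot)\big)=a\,\iota_{\hat X}H_0 .$$
These fields span every tangent space, so $H=aH_0$. This proves (ii). ∎

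## 5. Three consequences

This section is not needed for the Theorem.

**Uniqueness among all invariant pairs.** Suppose that $\mathfrak p_1$ and $\mathfrak p_2$ have no irreducible $K$-summand in common. By Schur's lemma, they are orthogonal for every invariant metric. So the pairs $(ag_0,\pm aH_0)$ are the only $G$-invariant BRF pairs on $M$.

**The Podestà–Raffero examples.** Lauret and Will leave open whether the BRF pair of [PR2] on $(L\times L)/\Delta K$, with $L$ simple, agrees with theirs [LW, Example A.5]. By [PR2, §2.1], its metric makes $\mathfrak p_1$ and $\mathfrak p_2$ orthogonal and equals $2b_1$ on $\mathfrak p_1$. Part (ii) shows that the pair is $(2g_0,\pm2H_0)$.

**Simple groups.** The introduction of [LW] also leaves open whether a compact simple Lie group has a left-invariant BRF pair that is not bi-invariant. Lemma 2 answers this when combined with a theorem of Ochiai and Takahashi [OT]. Their theorem says that every Killing field of a left-invariant metric on a compact connected simple Lie group is the sum of a right-invariant field and a left-invariant field.

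**Corollary.** *If $(g,H)$ is a left-invariant BRF pair on a compact connected simple Lie group $L$, then $g$ is bi-invariant and $H=\pm g([\cdot,\cdot],\cdot)$.*

*Proof.* Let $\mathfrak r$ be the Lie algebra of right-invariant fields, which generate the left translations. As in Step 1 of Section 4, $\mathfrak r\subset P^++P^-$.

A field $Y\in P^\pm$ is Killing, because $g(\nabla_AY,A)=\mp\frac12H(A,Y,A)=0$. Left-invariant fields commute with $\mathfrak r$, so [OT] gives $[\mathfrak r,P^\pm]\subset\mathfrak r$. Left translations preserve $P^\pm$, so also $[\mathfrak r,P^\pm]\subset P^\pm$.

Thus $\mathfrak r=[\mathfrak r,\mathfrak r]$ is the sum of its ideals $\mathfrak r\cap P^+$ and $\mathfrak r\cap P^-$. By simplicity, $\mathfrak r\subset P^+$ or $\mathfrak r\subset P^-$. Right-invariant fields then have constant inner products, so $g$ is bi-invariant. The formula for $H$ follows from (2). ∎
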